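# The sharp threshold for almost sure global well-posedness of the viscous nonlinear wave equation, and solutions below it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan, Oh and Čanić proved that the defocusing quintic viscous wave equation on $\mathbb R^2$ is almost surely globally well-posed for Wiener randomized data in $H^s\times H^{s-1}$, $s>-1/5$. They asked whether this can be improved. We show that the exact range is $s\ge-1/5$ for general data and $s\ge-1/4$ for radial data. We also find the exact range on a scale of spaces joining these two thresholds. After an explicit renormalization of the initial data, we construct global solutions for all data with $s>-1/2$. We prove the corresponding results for real powers $p\ge3$.

## 1. Introduction

Fix a real number $p\ge 3$. We study real-valued solutions on $\mathbb R^2$ of

$$Lu+F(u)=0,\qquad L=\partial_t^2+D\partial_t-\Delta,\quad D=\sqrt{-\Delta},\quad F(u)=|u|^{p-1}u. \tag{1}$$

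Write $\vec u=(u,\partial_tu)$ and $\mathcal H^s=H^s\times H^{s-1}$.

Let $\psi$ be smooth and supported in $[-1,1]^2$, with $\psi(-\xi)=\overline{\psi(\xi)}$ and $\sum_{n\in\mathbb Z^2}\psi(\xi-n)=1$. The Wiener randomization of $f=(f_0,f_1)$ is

$$f_j^\omega=\sum_n g_{n,j}\,\psi(D-n)f_j,\qquad g_{-n,j}=\overline{g_{n,j}},$$

where $\psi(D-n)$ has symbol $\psi(\xi-n)$. We assume that the variables $g_{0,j}$, $\operatorname{Re}g_{n,j}$, $\operatorname{Im}g_{n,j}$ (one $n$ from each pair $\pm n\neq0$) are independent and centred, with uniformly bounded moments of each order. This includes the subgaussian coefficients of [KOČ].

Let $z=V(t)f^\omega$ be the solution of $Lz=0$ with data $f^\omega$. Fix a real even $\chi\in C_c^\infty(\{|\xi|<2\})$ with $\chi=1$ on $|\xi|\le1$. For dyadic $N\ge1$, let $P_N$ have symbol $\chi(\xi/N)$, and let $u_N$ be the global finite-energy solution of (1) with data $P_Nf^\omega$.

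### Previous results

For $p=5$, Kuan and Čanić [KČ] proved almost sure local well-posedness for $f\in\mathcal H^s$, $s>-1/6$. Kuan, Oh and Čanić [KOČ] proved almost sure global well-posedness for $s>-1/5$, with $u-z\in C_tH^{3/5+}_x\cap L_t^{5+\delta}L_x^{10}$. They observed that $-1/5$ appears to be the limit of their method, and asked whether higher order expansions improve it [KOČ, Remark 3.6].

Liu [L] gave the range $s>-1/p$ for general $p$, stated on $\mathbb T^2$; see also [KOČ, Remark 4.2]. To my knowledge this is the best previously known range. De Roubin and Okamoto [dRO] proved deterministic norm inflation in negative Sobolev spaces, which does not decide the question for randomized data.

### New results

Let $Q_n=n+[-1,1]^2$ and $a_n(f)=\|\hat f_0\|_{L^2(Q_n)}+\langle n\rangle^{-1}\|\hat f_1\|_{L^2(Q_n)}$. For $0\le\gamma\le 1/p$ define

$$\|f\|_{\mathcal X^{s,\gamma}}=\|f\|_{\mathcal H^s}+\sup_n\,\langle n\rangle^{-\gamma}a_n(f),\qquad s_\gamma=-\frac{1-\gamma}{p-1}.$$

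As $\gamma$ decreases from $1/p$ to $0$, the exponent $s_\gamma$ decreases from $-1/p$ to $-1/(p-1)$.

**Definition.** An *admissible solution* on $[0,T]$ is a distributional solution of (1) on $(0,T)$ such that $\vec u\in C([0,T];\mathcal H^{s'})$ for some $s'\in\mathbb R$, $\vec u(0)=f^\omega$, and $F(u)-F(z)\in L^1(0,T;L^2)$.

**Theorem 1 (global well-posedness).** *Let $0\le\gamma\le1/p$, $s_\gamma\le s<0$ and $f\in\mathcal X^{s,\gamma}$.*

*(a) Almost surely there is $u$ with $\vec u\in C([0,\infty);\mathcal H^s)\cap C((0,\infty);\mathcal H^1)$ which, for every $T$, is the unique admissible solution on $[0,T]$. Moreover $F(u)\in L^1(0,T;H^{s-1})$, so Duhamel's formula holds with an absolutely convergent integral.*

*(b) Almost surely, $\vec u_N\to\vec u$ in $C([0,T];\mathcal H^s)$ for every $T$.*

*(c) If $f^k\to f$ in $\mathcal H^s$ and $(f^k)$ is bounded in $\mathcal X^{s,\gamma}$, the corresponding solutions converge in probability in $C([0,T];\mathcal H^s)$.*

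In two cases the condition on $a_n(f)$ is automatic.

* **All data, $s\ge-1/p$.** Here $\mathcal H^s=\mathcal X^{s,1/p}$. We show in addition that $\vec u-\vec z\in C([0,\infty);\mathcal H^1)$, and that the last condition in the definition reduces to $u\in L^p_tL^{2p}_x$. So Theorem 1 contains the global theorem of [KOČ].
* **Radial data, $s\ge-1/(p-1)$.** Averaging over rotations gives $a_n(f)\lesssim\langle n\rangle^{-1/2-s}\|f\|_{\mathcal H^s}$. Hence $f\in\mathcal X^{s,0}$.

**Theorem 2 (sharpness).** *Let the $g_{n,j}$ be standard Gaussians, and let $\operatorname{supp}\psi\subset(-1,1)^2$.*

*(a) Let $0\le\gamma\le1/p$ and $(p,\gamma)\ne(3,0)$. There is $f\in\bigcap_{s<s_\gamma}\mathcal X^{s,\gamma}$ for which the following hold almost surely.*

* *(i) There is no admissible solution on any interval $[0,T]$. If $\gamma=1/p$, this excludes every solution with $\vec u\in C([0,T];\mathcal H^{s'})$, $\vec u(0)=f^\omega$ and $u-z\in L^{p+\delta}_tL^{2p}_x$, $\delta>0$.*
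* *(ii) There are solutions $U_\lambda$, $\lambda\in\mathbb R$, of (1) on $(0,\infty)$, pairwise distinct on every interval $(0,T)$, such that each $\vec U_\lambda$ is a subsequential limit of $(\vec u_N)$ in $C((0,\infty);\mathcal H^1)$. In particular, $u_N$ does not converge in $\mathcal D'((0,T)\times\mathbb R^2)$ for any $T>0$.*

*(b) If $p$ is an odd integer, there is a radial $f$, belonging to $\mathcal X^{s,0}$ for all $s<-1/(p-1)$, for which almost surely there is no admissible solution on any $[0,T]$.*

Convergence of $u_N$ is part of the usual notion of probabilistic well-posedness [OT]. Part (a)(ii) therefore shows that no expansion and no choice of solution space can lower the threshold $-1/p$ for general data. One can go further by modifying the initial condition.

**Theorem 3 (renormalized data).** *Let $-2/(p-1)<s<0$. There is an explicit deterministic map $\mathcal C$ from band-limited pairs in $\mathcal H^s$ to $\mathcal H^1$ with the following property. For every $f\in\mathcal H^s$, almost surely, the solutions of (1) with data $P_Nf^\omega+\mathcal C(P_Nf^\omega)$ converge in $C((0,\infty);\mathcal H^1)$. The limit $u$ solves (1) for $t>0$, does not depend on $\chi$, and satisfies $\|u(t)-z(t)\|_{L^2}=O(t^\mu)$ as $t\to0$, for some $\mu>s$.*

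*If $s>-2/p$, then $\mathcal C$ changes only the velocity, and $u(t)\to f_0^\omega$ in $H^s$ as $t\to0$. If $-3/(2p-1)<s\le-1/p$, then $\mathcal C(g)=\big(0,\int_0^1F(V(t)g)\,dt\big)$. If $s>-1/p$, then $\mathcal C=0$.*

The natural size of $\|z(t)\|_{L^2}$ is $t^s$, so $u-z$ is of lower order. The exponent $-2/(p-1)$ is scaling critical for $L^\infty$-based spaces; we do not prove that it is optimal. For $p=5$ the results read as follows.

| Data being randomized | Previously | This paper |
|---|---|---|
| all of $\mathcal H^s$ | $s>-1/5$ | $s\ge-1/5$, sharp |
| $\mathcal X^{s,\gamma}$, $0\le\gamma\le1/5$ | $s>-1/5$ | $s\ge-(1-\gamma)/4$, sharp |
| radial data in $\mathcal H^s$ | $s>-1/5$ | $s\ge-1/4$, sharp |
| all of $\mathcal H^s$, with renormalization | – | $s>-1/2$ |

### Sources of the ideas

Theorem 1 uses a second order expansion, as in [BOP]. Its main estimate, Lemma 5, is a martingale version of the spectral gap method of [LOTT]. That method was applied to heat equations with stationary random data in [CM]. Here we need neither stationarity, nor symmetric laws, nor a polynomial nonlinearity.

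The need for Fourier-side conditions when randomizing general data of negative regularity was observed for the undamped wave equation in [OOPT]. Theorem 2(a) uses high-to-low frequency interactions, as do the norm inflation results [dRO, COW]. Theorem 3 uses Hadamard's finite part of the Duhamel integral.

## 2. Deterministic theory

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^2)$. Let $W(t)=W(t,D)$, where

$$W(t,\rho)=e^{-t\rho/2}\,\frac{\sin(\sqrt3t\rho/2)}{\sqrt3\rho/2}=\frac t2\int_{-1}^1e^{-t\rho(1+i\sqrt3\theta)/2}\,d\theta. \tag{2}$$

Then $V(t)f=(W'(t)+DW(t))f_0+W(t)f_1$. Put $\mathcal IG(t)=\int_0^tW(t-\tau)G(\tau)\,d\tau$. By Plancherel, $G\mapsto(\mathcal IG,\partial_t\mathcal IG)$ is bounded from $L^1(0,T;H^{s-1})$ to $C([0,T];\mathcal H^s)$ for every $s$.

For $\operatorname{Re}\zeta>0$, the kernel of $e^{-\zeta D}$ is $(2\pi)^{-1}\zeta(\zeta^2+|x|^2)^{-3/2}$. By (2), the kernel $K_t$ of $W(t)$ therefore satisfies $|\partial_{t,x}^jK_t(x)|\lesssim t^{2-j}(t+|x|)^{-3}$ for $j=0,1,2$. Hence, for $2\le r\le\infty$ and $0<t\le1$,

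$$\|K_t\|_1+\|K_t\|_2\lesssim1,\qquad\|\partial^j_{t,x}W(t)\|_{L^r\to L^r}\lesssim t^{1-j},\qquad\|W(t)\|_{L^2\to L^r}\lesssim t^{2/r}. \tag{3}$$

It follows that, in operator norm on $L^r$ and for $0<\tau\le t$,

$$\|W(t-\tau)-W(t)\|\lesssim\tau,\qquad\|W(t-\tau)-W(t)+\tau W'(t)\|\lesssim\tau^2/t. \tag{4}$$

For the second bound, use Taylor's formula if $\tau\le t/2$, and bound each term separately otherwise.

**Interior regularity.** For $0<t_0<1/3$,

$$\|\vec Z\|_{C([3t_0,1];\mathcal H^1)}\lesssim_{t_0}[Z]_{t_0}:=\|Z\|_{L^1(t_0,1;H^{-1})}+\|LZ\|_{L^1(t_0,1;L^2)}. \tag{5}$$

To see this, take a smooth $\eta$ that vanishes near $(-\infty,t_0]$ and equals $1$ on $[2t_0,\infty)$. Then
$$L(\eta Z)=\eta LZ+2\partial_t(\eta'Z)-\eta''Z+\eta'DZ.$$
Apply Duhamel's formula, integrating by parts in the second term. The last three terms are supported in $\tau\le2t_0$. For $t\ge3t_0$ their contribution is smoothed by the factor $e^{-(t-\tau)D/2}$.

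**Finite-energy solutions.** For data in $\mathcal H^1$, equation (1) has a unique solution with $\vec u\in C([0,\infty);\mathcal H^1)$, and it depends continuously on the data. Indeed, $F:H^1\to L^2$ is Lipschitz on bounded sets, which gives the local theory. The energy $\frac12\|\nabla_{t,x}u\|_2^2+\frac1{p+1}\|u\|_{p+1}^{p+1}$ is nonincreasing, so $\|\vec u(t)\|_{\mathcal H^1}$ grows at most linearly.

**Approximate solutions.** Fix $(r,\tilde r)=(2p,2p)$ or $(\infty,2)$, so that $\frac{p-1}r+\frac1{\tilde r}=\frac12$. Set

$$\|Z\|_{\mathcal Z_T}^{p-1}=\int_0^Tt^{2/\tilde r}\|Z(t)\|_r^{p-1}dt,\qquad e(Z)=LZ+F(Z).$$

We call a function $Z$ on $(0,1)\times\mathbb R^2$ an *approximate solution* if $\|Z\|_{\mathcal Z_1}$, $\|e(Z)\|_{L^1(0,1;L^2)}$ and all $[Z]_{t_0}$ are finite. We say that $Z_k\to Z$ *as approximate solutions* if $\|Z_k-Z\|_{\mathcal Z_1}$, $\|e(Z_k)-e(Z)\|_{L^1(0,1;L^2)}$ and all $[Z_k-Z]_{t_0}$ tend to $0$.

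**Proposition 4.** *Let $Z$ be an approximate solution and $h\in L^2$. There is a solution $u=U(Z,h)$ of (1), with $\vec u\in C((0,\infty);\mathcal H^1)$, such that for $T=1$*

$$u-Z=W(t)h-\mathcal IG\ \text{ on }(0,T),\quad\text{for some }G\in L^1(0,T;L^2). \tag{6}$$

*Every solution on $(0,T)$, $T\le1$, that satisfies (6) equals $u$ there.*

*Suppose that $Z_k\to Z$ as approximate solutions and $h_k\to h$ in $L^2$, and let $u_k=U(Z_k,h_k)$. Then $\vec u_k\to\vec u$ in $C((0,\infty);\mathcal H^1)$, and $\vec u_k-\vec Z_k\to\vec u-\vec Z$ in $C([0,1];\mathcal H^1)$.*

*Proof.* Given $G$, put $w=W(t)h-\mathcal IG$. Then $Z+w$ solves (1) exactly when
$$G=\mathcal TG:=F(Z+w)-F(Z)+e(Z).$$
By (3), $\|w(t)\|_q\lesssim t^{2/q}(\|h\|_2+\|G\|_{L^1L^2})$ for $2\le q\le\infty$.

Let $R=1+\|h\|_2$, and let $G$ lie in the unit ball of $L^1(0,T;L^2)$. Then $\|w\|_{\mathcal Z_T}^{p-1}\lesssim T^2R^{p-1}$. Hölder's inequality gives

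$$\|F(a)-F(b)\|_{L^1(0,T;L^2)}\lesssim\big(\|a\|_{\mathcal Z_T}+\|b\|_{\mathcal Z_T}\big)^{p-1}\sup_{t<T}t^{-2/\tilde r}\|a(t)-b(t)\|_{\tilde r}.$$

Put $\epsilon_T=\|Z\|_{\mathcal Z_T}^{p-1}+T^2R^{p-1}$. On the unit ball, $\mathcal T$ has Lipschitz constant $O(\epsilon_T)$, and
$$\|\mathcal TG\|_{L^1(0,T;L^2)}\le CR\,\epsilon_T+\|e(Z)\|_{L^1(0,T;L^2)}.$$
So $\mathcal T$ is a contraction of the unit ball for small $T$.

By (5), the resulting solution has $\vec u\in C((0,T];\mathcal H^1)$, and it extends globally as a finite-energy solution. Since $G=F(u)+LZ$ also lies in $L^1(T,1;L^2)$, formula (6) holds on $(0,1)$.

Any other solution satisfying (6) has finite energy at positive times, and its $G$ lies in the unit ball on a short interval. It therefore agrees with $u$ on that interval, and then afterwards.

For fixed $G$, the element $\mathcal TG$ depends continuously on $(Z,h)$. For the dependence on $Z$, write $F(Z+w)-F(Z)=w\int_0^1F'(Z+\theta w)\,d\theta$. Then use Hölder's inequality and $|F'(a)-F'(b)|\lesssim|a-b|(|a|+|b|)^{p-2}$.

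Along a convergent sequence $(Z_k,h_k)$, one $T$ works for all $k$. Hence the fixed points converge in $L^1(0,T;L^2)$. The convergence claims now follow from (5) and continuity of the finite-energy flow. ∎

## 3. The probabilistic estimate

We use two martingale inequalities, for $2\le q<\infty$. Let $\mathbb E_i$ denote the conditional expectations of a filtration. For martingale differences $d_i$, the Burkholder–Rosenthal inequality [B] states

$$\Big\|\sum d_i\Big\|_{L^q_\omega}\lesssim\Big\|\Big(\sum\mathbb E_{i-1}d_i^2\Big)^{1/2}\Big\|_{L^q_\omega}+\Big(\sum\|d_i\|_{L^q_\omega}^q\Big)^{1/q}. \tag{7}$$

In particular, $\|\sum d_i\|_{L^q_\omega}^2\lesssim\sum\|d_i\|_{L^q_\omega}^2$. For arbitrary random variables $c_i$, Stein's inequality [S] states

$$\Big\|\Big(\sum|\mathbb E_{i-1}c_i|^2\Big)^{1/2}\Big\|_{L^q_\omega}\lesssim\Big\|\Big(\sum|c_i|^2\Big)^{1/2}\Big\|_{L^q_\omega}. \tag{8}$$

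Enumerate the independent real variables of the randomization as $X_1,X_2,\dots$. If $X_i$ comes from $g_{n,j}$, put $\Sigma_i=Q_n\cup Q_{-n}$. These sets have bounded measure and bounded overlap.

Let $h_i:\mathbb R^2\to\mathbb R^2$ be deterministic, with Fourier support in $\Sigma_i$, and suppose that

$$\sum\|h_i\|_2^2\le A^2,\qquad\sup\|h_i\|_2\le B.$$

Put $\zeta=\sum X_ih_i$ and $\sigma=(\sum|h_i|^2)^{1/2}$. Bernstein's inequality and (7) give

$$\|h_i\|_\infty\lesssim B,\qquad\|\sigma\|_r\lesssim A\ \ (2\le r\le\infty),\qquad\|\zeta(x)\|_{L^q_\omega}\lesssim\sigma(x),\qquad\|\zeta\|_{L^q_{\omega,x}}\lesssim A. \tag{9}$$

A function of degree $p$ in $\zeta$ thus has size $A^p$. If the function is odd, averaging in space replaces one factor $A$ by $B$.

**Lemma 5.** *Let $\Phi\in C^3(\mathbb R^2)$ be odd, with $|\nabla^j\Phi(y)|\le|y|^{p-j}$ for $0\le j\le3$. For $K\in L^1\cap L^2$ and $2\le q<\infty$,*

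$$\|K*\Phi(\zeta)\|_{L^q_{\omega,x}}\lesssim(\|K\|_1+\|K\|_2)\,A^{p-1}B.$$

*Proof.* By (9), the partial sums of $\zeta$ converge in $L^{pq}_{\omega,x}$. So we may assume that the sum is finite.

*The mean.* We use Lindeberg's replacement argument. Let $\zeta_i=-\sum_{l<i}X_lh_l+\sum_{l>i}X_lh_l$. Since $\Phi$ is odd,

$$2\Phi(\zeta)=\Phi(\zeta)-\Phi(-\zeta)=\sum_i\big[\Phi(\zeta_i+X_ih_i)-\Phi(\zeta_i-X_ih_i)\big].$$

By Taylor's formula, the $i$-th term equals
$$2X_i\nabla\Phi(\zeta_i)\cdot h_i+O\big(|X_ih_i|^3(|\zeta_i|+|X_ih_i|)^{p-3}\big).$$
The first part has mean zero by independence. Hence
$$|\mathbb E\Phi(\zeta)|\lesssim\sigma^{p-3}\sum|h_i|^3\lesssim B\sigma^{p-1},$$
and so $\|K*\mathbb E\Phi(\zeta)\|_q\lesssim\|K\|_1A^{p-1}B$.

*The fluctuation.* Fix $x$ and let $\Xi=(K*\Phi(\zeta))(x)$. Put $\zeta^{(i)}=\zeta-X_ih_i$ and

$$c_i=\int K(x-y)\,\nabla\Phi(\zeta(y))\cdot h_i(y)\,dy.$$

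Let $\Xi^{(i)}$ and $c_i^{(i)}$ be $\Xi$ and $c_i$ with $\zeta$ replaced by $\zeta^{(i)}$. They do not involve $X_i$. Taylor's formula gives $\Xi=\Xi^{(i)}+X_ic_i^{(i)}+R_i$, with

$$\|R_i\|_{L^q_\omega}+\|c_i-c_i^{(i)}\|_{L^q_\omega}\lesssim\big(|K|*(\sigma^{p-2}|h_i|^2)\big)(x).$$

Let $\mathbb E_i$ be conditional expectation given $X_1,\dots,X_i$. Then

$$(\mathbb E_i-\mathbb E_{i-1})\Xi=X_i\,\mathbb E_{i-1}c_i+r_i,\qquad r_i=X_i\,\mathbb E_{i-1}(c_i^{(i)}-c_i)+(\mathbb E_i-\mathbb E_{i-1})R_i.$$

Both $X_i\mathbb E_{i-1}c_i$ and $r_i$ are martingale differences. By (7), Minkowski's inequality and the bound $(\sum|h_i|^4)^{1/2}\lesssim B\sigma$,

$$\Big\|\sum r_i\Big\|_{L^q_\omega}\lesssim B\,(|K|*\sigma^{p-1})(x).$$

By Plancherel and the bounded overlap of the $\Sigma_i$,

$$\sum|c_i|^2\lesssim B^2\int|K(x-y)|^2|\zeta(y)|^{2p-2}dy.$$

Now apply (7), using that $X_i$ is independent of $X_1,\dots,X_{i-1}$ and that $\ell^2\subset\ell^q$. Then apply (8), Minkowski's inequality and (9). This gives

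$$\Big\|\sum X_i\mathbb E_{i-1}c_i\Big\|_{L^q_\omega}\lesssim\Big\|\Big(\sum|c_i|^2\Big)^{1/2}\Big\|_{L^q_\omega}\lesssim B\,\big(|K|^2*\sigma^{2p-2}\big)(x)^{1/2}.$$

Add the two bounds and take the $L^q_x$ norm. Young's inequality and (9) finish the proof. ∎

## 4. Proof of Theorem 1

Write $a_n=a_n(f)$. Constants may depend on $\|f\|_{\mathcal X^{s,\gamma}}$. For $0<t\le1$ we have $z(t)=\sum X_ih_i(t)$, where $h_i(t)$ is real and has Fourier support in $\Sigma_i=Q_n\cup Q_{-n}$. Moreover $\|h_i(t)\|_2\lesssim a_ne^{-t|n|/2}$. Define

$$A(t)^2=\sum_na_n^2e^{-t|n|/2},\qquad m(t)=t^{-\gamma}A(t)^{p-1}.$$

Since $s<0$, the function $t^{-s}A(t)$ is bounded on $(0,1)$ and lies in $L^2(dt/t)$. Hence

$$\int_0^1\big(t^{-s}A(t)\big)^q\,\frac{dt}t<\infty\qquad(q\ge2). \tag{10}$$

The hypothesis $s\ge s_\gamma$ says that $\gamma\le1+(p-1)s$. So (10) with $q=p-1$ gives $m\in L^1(0,1)$.

Also $\sup_na_ne^{-t|n|/4}\lesssim t^{-\gamma}$. For kernels with $\|K\|_1+\|K\|_2\lesssim1$, estimate (9) and Lemma 5 give

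$$\|z(t)\|_{L^q_{\omega,x}}\lesssim A(t),\qquad\|K*F(z(t))\|_{L^q_{\omega,x}}\lesssim m(t). \tag{11}$$

**Step 1: a maximal estimate.** Let $z_N=P_Nz$ and $z_\infty=z$. We claim that

$$\Big\|\sup_{N\le\infty}\|K*F(z_N(t))\|_q\Big\|_{L^q_\omega}\lesssim m^*(t):=m(t)+\sum_{N\le1/t}m(1/N). \tag{12}$$

Since $m$ is nonincreasing, $\sum_NN^{-1}m(1/N)\lesssim\int_0^1m$. Thus $m^*\in L^1(0,1)$.

If $N\le1/t$, then $\|P_Nh_i(t)\|_2\lesssim a_ne^{-|n|/(4N)}$. Lemma 5 gives $\|K*F(z_N(t))\|_{L^q_{\omega,x}}\lesssim m(1/N)$.

If $N>1/t$, put $\epsilon=e^{-tN/4}$ and $y=\epsilon^{-1}(z_N-z)$. The components of the pair $(z,y)$ have $L^2$ norms $O(a_ne^{-t|n|/4})$. Consider the odd function
$$\Phi(y_1,y_2)=F(y_1+\epsilon y_2)-F(y_1).$$
Since $F'''(u)=c|u|^{p-3}$ is locally Hölder continuous, there is $\vartheta=\vartheta(p)>0$ such that $|\nabla^j\Phi|\lesssim\epsilon^\vartheta|(y_1,y_2)|^{p-j}$ for $j\le3$. Lemma 5 gives

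$$\|K*(F(z_N(t))-F(z(t)))\|_{L^q_{\omega,x}}\lesssim e^{-\vartheta tN/4}\,m(t).$$

Summing over dyadic $N$ proves (12).

**Step 2: the approximate solution.** The kernel of $\langle\nabla\rangle^{s-1}$ lies in $L^1\cap L^2$, because $s<0$. So (12) with $q=2$ gives, almost surely,
$$\int_0^1\sup_N\|F(z_N(t))\|_{H^{s-1}}\,dt<\infty.$$
Also $F(z_N(t))\to F(z(t))$ in $L^2\cap L^\infty$, locally uniformly in $t>0$. By dominated convergence,

$$F(z_N)\to F(z)\quad\text{in }L^1(0,1;H^{s-1}),\ \text{almost surely}. \tag{13}$$

Put $Y_N=\mathcal IF(z_N)$ and $Z_N=z_N-Y_N$, and drop the index when $N=\infty$. By (13), $\vec Z_N\to\vec Z$ in $C([0,1];\mathcal H^s)$. Since $LZ_N=-F(z_N)$, we also have $[Z_N-Z]_{t_0}\to0$ and $e(Z_N)=F(z_N-Y_N)-F(z_N)$.

Next let
$$Y^*(t)=\int_0^t\sup_{N\le\infty}\|W(t-\tau)F(z_N(\tau))\|_{2p}\,d\tau.$$
By (3) and (12), $\|Y^*(t)\|_{L^{2p}_\omega}\lesssim1$. By Hölder's inequality and (11),

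$$\mathbb E\int_0^1(\|z\|_{2p}+Y^*)^{p-1}(1+Y^*)\,dt\lesssim\int_0^1(1+A(t))^{p-1}dt<\infty. \tag{14}$$

Whenever $Y^*(t)<\infty$, dominated convergence gives $Y_N(t)\to Y(t)$ in $L^{2p}$. Moreover $\|z_N\|_{2p}\lesssim\|z\|_{2p}$ and $\|Y_N\|_{2p}\le Y^*$. Hence the integrand in (14) dominates both $\|Z_N\|_{2p}^{p-1}$ and $\|e(Z_N)\|_2$, up to a constant.

Therefore, almost surely, $Z$ is an approximate solution with $r=2p$, and $Z_N\to Z$ as approximate solutions.

**Step 3: parts (a) and (b).** Let $u=U(Z,0)$. In (6) we have $G=F(u)+LZ=F(u)-F(z)$. So $u$ is admissible and has the stated regularity. By (13), $F(u)\in L^1(0,T;H^{s-1})$.

Conversely, let $\tilde u$ be admissible. Then $\tilde u-Z$ has zero data, and $L(\tilde u-Z)=F(z)-F(\tilde u)\in L^1L^2$. By uniqueness for the linear equation, $\tilde u$ satisfies (6) with $h=0$. So $\tilde u=u$ up to time $\min(T,1)$, and afterwards by finite-energy uniqueness. This proves (a).

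Since $u_N=U(Z_N,0)$, Proposition 4 gives (b).

If $s\ge-1/p$, then (10) with $q=p$ and (11) show that almost surely $z\in L^p(0,1;L^{2p})$. Thus $F(z)\in L^1L^2$, which gives the additional assertions made after Theorem 1.

**Step 4: part (c).** It suffices to show that every subsequence has a further subsequence along which the solutions converge almost surely. So assume $\sum_k\|f^k-f\|_{\mathcal H^s}<\infty$. Then $\bar a_n=\sup_ka_n(f^k)$ satisfies $\sum\langle n\rangle^{2s}\bar a_n^2<\infty$ and $\bar a_n\lesssim\langle n\rangle^\gamma$. If we define $A$ and $m$ from $\bar a_n$, then (11) holds uniformly for the linear solutions $z^k$.

For fixed $t>0$, (9) gives $z^k(t)\to z(t)$ in $L^q_{\omega,x}$ for all $2\le q<\infty$. Dominated convergence now gives, in turn:

* $F(z^k)\to F(z)$ in $L^1_\omega L^1_tH^{s-1}$;
* $Y^k(t)\to Y(t)$ in $L^{2p}_{\omega,x}$, with a bound uniform in $k$ and $t$;
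* $Z^k\to Z$ in $\mathcal Z_1$ and $e(Z^k)\to e(Z)$ in $L^1L^2$, both in mean.

Along a further subsequence these convergences, and that of the data, hold almost surely. Proposition 4 then applies. ∎

## 5. Proof of Theorem 2

Suppose that $u$ is admissible on $[0,T]$, and let $\varphi$ be a Schwartz function. Then

$$\int_t^T\langle F(u),\varphi\rangle\,d\tau=-\big[\langle\partial_tu+Du,\varphi\rangle\big]_t^T+\int_t^T\langle u,\Delta\varphi\rangle\,d\tau$$

stays bounded as $t\to0$. Since $F(u)-F(z)\in L^1L^2$, a necessary condition for existence is

$$\sup_{0<t<1}\Big|\int_t^1\langle F(z(\tau)),\varphi\rangle\,d\tau\Big|<\infty. \tag{15}$$

For part (a) we build $f$ from widely separated frequency blocks. Each block gives the low frequencies a random impulse, and these impulses form an oscillating random walk.

### 5.1 One block

Let $\Gamma_J=\{j\in\mathbb Z^2:J\le|j|\le(1+\epsilon)J\}$ and $w_j(\tau)=W(\tau,|j|/J)$. Let $g_j=\overline{g_{-j}}$ be standard complex Gaussians, otherwise independent. Define

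$$\Theta(\tau,y)=J^{-1}\sum_{j\in\Gamma_J}g_jw_j(\tau)e^{ij\cdot y},\qquad\overline F(\tau)=\frac1{(2\pi)^2}\int_{\mathbb T^2}F(\Theta(\tau,y))\,dy.$$

**Lemma 6.** *There are $\epsilon\in(0,1/2)$ and $J_0$ such that, for $J\ge J_0$ and $2\le q<\infty$,*

$$\|\overline F(\tau)\|_{L^q_\omega}\lesssim J^{-1}e^{-\tau},\qquad\Big\|\int_0^\infty\overline F\,d\tau\Big\|_{L^2_\omega}\gtrsim J^{-1}.$$

*Proof.* The variable $\Theta(\tau,y)$ is Gaussian, with variance $\varsigma(\tau)^2=J^{-2}\sum w_j^2\lesssim e^{-\tau}$. In particular $\mathbb E\overline F=0$.

By Bessel's inequality, the gradient of $\overline F(\tau)$ in the Gaussian variables has length
$$O\big(J^{-1}e^{-\tau/2}\|F'(\Theta(\tau))\|_{L^2(\mathbb T^2)}\big).$$
The upper bound follows from the Gaussian Poincaré inequality $\|\Xi-\mathbb E\Xi\|_{L^q_\omega}\lesssim_q\|\nabla\Xi\|_{L^q_\omega}$; see [P].

For the lower bound, identify $\mathbb R^2$ with $\mathbb C$ and put $\rho=(1+\epsilon/2)J$. Take lattice points $j_1,j_2$ within distance $\epsilon J/4$ of $\rho e^{i\pi/3}$ and $\rho e^{-i\pi/3}$ respectively. Let $j_3=j_1+j_2$. The three points belong to $\Gamma_J$ and lie in three disjoint discs in the right half-plane. For large $J$ there are at least $c_\epsilon J^4$ such triples, and the corresponding variables $\overline{g_{j_1}}\,\overline{g_{j_2}}\,g_{j_3}$ are orthonormal.

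Three Gaussian integrations by parts give

$$\mathbb E\big[\overline{g_{j_1}}\,\overline{g_{j_2}}\,g_{j_3}\overline F(\tau)\big]=J^{-3}w_{j_1}w_{j_2}w_{j_3}\,\mathbb EF'''(\Theta)=c_pJ^{-3}w_{j_1}w_{j_2}w_{j_3}\,\varsigma^{p-3},$$

with $c_p>0$.

By (2), $|w_j(\tau)-W(\tau,1)|\le\epsilon\tau^2e^{-\tau/2}$. Put $\varsigma_0=|\Gamma_J|^{1/2}/J$, which is bounded below for fixed $\epsilon$ and large $J$. Since $\varsigma/\varsigma_0$ is the root mean square of the $w_j$, it differs from $|W(\tau,1)|$ by at most $\epsilon\tau^2e^{-\tau/2}$. Hence, as $\epsilon\to0$, uniformly in $J$ and in the triple,

$$\int_0^\infty w_{j_1}w_{j_2}w_{j_3}(\varsigma/\varsigma_0)^{p-3}d\tau\longrightarrow\int_0^\infty F(W(\tau,1))\,d\tau.$$

The limit is positive, because $W(\cdot,1)>0$ on $(0,2\pi/\sqrt3)$ and $W(\tau+2\pi/\sqrt3,1)=-e^{-\pi/\sqrt3}W(\tau,1)$.

Fix a small $\epsilon$ and then a large $J_0$. Bessel's inequality in $L^2_\omega$ gives $\|\int\overline F\|_{L^2_\omega}^2\gtrsim J^4J^{-6}$. ∎

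### 5.2 The datum and the random walk

Put $\beta=-s_\gamma$ and $\nu=p\beta-1=\beta-\gamma$. Then $(p-1)\beta\le1$. Also $0\le\nu<1/2$, because $(p,\gamma)\neq(3,0)$.

Let $N_k=2^{2^k}$. Let $J_k$ be the power of two in $[J_0N_k^\nu,2J_0N_k^\nu)$, and put $M_k=N_k/J_k$. All sums over blocks start from an index $k_0\ge2$ so large that $M_k\ge4$ for $k\ge k_0$. We often omit the index $k$ from $N,J,M$.

The support assumption implies that, on some ball around $0$, we have $\psi=1$ and all other translates of $\psi$ vanish. Fix a real Schwartz function $\phi\ne0$ with Fourier support in that ball. Define $f=(0,\sum_kf^{(k)})$, where

$$f^{(k)}=b_kN^{1+\beta}J^{-1}\phi(x)\sum_{j\in\Gamma_J}e^{iMj\cdot x}.$$

The bounded sequence $b_k>0$ is chosen below. We have $\|f^{(k)}\|_{H^{s-1}}\lesssim N^{s+\beta}$. The $k$-th block has frequencies $|n|\sim N$ and contributes $O(N^\beta/J)=O(N^\gamma)$ to $a_n(f)$. So $f\in\mathcal X^{s,\gamma}$ for all $s<s_\gamma$.

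Randomization multiplies the $j$-th term by $g_{Mj,1}$. Let $\Theta_k$ and $\overline F_k$ be as in Lemma 6, with these Gaussians. Define

$$z_k=W(t)(f^{(k)})^\omega,\qquad\tilde z_k=b_kN^\beta\phi(x)\,\Theta_k(Nt,Mx),\qquad m_k(t)=b_k^pN^{1+\nu}\,\overline F_k(Nt).$$

Then $z=\sum z_k$. The function $\tilde z_k$ is obtained from $z_k$ by replacing $W(t,|\xi|)$ with $W(t,M|j|)$ in the $j$-th term.

By (2), $|W(t,\rho)|\le te^{-t\rho/2}$ and $|\partial_\rho W(t,\rho)|\le t^2e^{-t\rho/2}$. So (9) and Lemma 6 give, for $2\le q<\infty$,

$$\|z_k(t)\|_{L^q_{\omega,x}}+\|\tilde z_k(t)\|_{L^q_{\omega,x}}\lesssim N^{1+\beta}te^{-cNt},\qquad\|z_k(t)-\tilde z_k(t)\|_{L^q_{\omega,x}}\lesssim N^{\beta-1}e^{-cNt}, \tag{16}$$

$$\|m_k(t)\|_{L^q_\omega}\lesssim b_k^pNe^{-Nt}. \tag{17}$$

Let $\kappa_k=\int_0^\infty m_k\,dt$ and $S_k=\sum_{l\le k}\kappa_l$. The $\kappa_k$ are independent and centred. By Lemma 6, $\|\kappa_k\|_{L^2_\omega}\sim\|\kappa_k\|_{L^4_\omega}\sim b_k^p$. We choose $b_k$ so that $\mathbb E\kappa_k^2=1/k$.

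Then $\sum\mathbb E\kappa_k^4<\infty$, so $\kappa_k\to0$ almost surely. By Lyapunov's theorem, $S_k/\sqrt{\log k}$ converges in law to a standard Gaussian. Kolmogorov's zero–one law then gives $\limsup S_k=+\infty$ and $\liminf S_k=-\infty$. Since the increments tend to zero,

$$\text{almost surely, every real number is a limit point of }(S_k). \tag{18}$$

### 5.3 Error terms

Throughout this subsection, $0<t\le1$.

*Interactions between blocks.* Let $z_{\le k}=\sum_{l\le k}z_l$ and
$$d_k=F(z_{\le k})-F(z_{<k})-F(\tilde z_k).$$
Then
$$|d_k|\lesssim|z_k|^{p-1}|z_{<k}|+|z_k||z_{<k}|^{p-1}+|F(z_k)-F(\tilde z_k)|.$$
By (16), $\|z_{<k}(t)\|_{L^{2p}_{\omega,x}}\lesssim tN_{k-1}^{1+\beta}\le tN_k^{3/4}$. Hence

$$\mathbb E\|d_k\|_{L^1L^2}\lesssim N^{(p-1)\beta-5/4}+N^{\beta-1-(p-1)/4}+N^{\nu-1}\lesssim N^{-1/4}. \tag{19}$$

*Oscillation within a block.* By homogeneity of $F$, we have $F(\tilde z_k)=m_kF(\phi)+O_k$, where
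$$O_k=b_k^pN^{1+\nu}F(\phi)\,\big(F(\Theta_k)-\overline F_k\big)(Nt,Mx).$$
On $\mathbb T^2$, let $\Psi=\nabla\Delta^{-1}(F(\Theta_k)-\overline F_k)$. The kernel of $\nabla\Delta^{-1}$ is integrable, so $\|\Psi(\tau,y)\|_{L^q_\omega}\lesssim e^{-\tau}$ uniformly in $y$. Moreover
$$O_k=b_k^pN^{1+\nu}M^{-1}\Big(\operatorname{div}\big[F(\phi)\Psi(Nt,Mx)\big]-\nabla F(\phi)\cdot\Psi(Nt,Mx)\Big).$$
We have $N^\nu/M\sim N^{2\nu-1}$, and $W(t)$ and $\nabla W(t)$ are uniformly bounded on $L^q$ by (3). Therefore

$$\mathbb E\|O_k\|_{L^1H^{-1}}+\|\mathcal IO_k(t)\|_{L^q_{\omega,x}}\lesssim N^{2\nu-1}. \tag{20}$$

*Removing the impulse.* Define
$$R_k(t)=\mathcal IF(\tilde z_k)(t)-\kappa_kW(t)F(\phi).$$
By (3) and (16), $\|R_k(t)\|_{L^q_{\omega,x}}\lesssim tN^\nu$. On the other hand,
$$R_k(t)=\mathcal IO_k(t)+\int_0^\infty m_k(\tau)\big[\mathbf 1_{\tau<t}W(t-\tau)-W(t)\big]F(\phi)\,d\tau.$$
By (3) and (4), the operator in brackets has norm $O(\tau)$. By (17), the integral is $O(N^{-1})$ in $L^q_{\omega,x}$. Since $\nu<1/2$, there is $\eta>0$ such that

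$$\|R_k(t)\|_{L^q_{\omega,x}}\lesssim\min(tN^\nu,N^{2\nu-1})\le t^\eta N^{-\eta}. \tag{21}$$

### 5.4 Proof of part (a)

*Proof of (ii).* Put $Z_k=\sum_{l\le k}(z_l-R_l)$ and $Z=\sum_l(z_l-R_l)$. Then

$$LZ_k=-\sum_{l\le k}F(\tilde z_l),\qquad e(Z_k)=F(Z_k)-F(z_{\le k})+\sum_{l\le k}d_l.$$

By (16) and (21), almost surely $[Z_k-Z]_{t_0}\to0$ for every $t_0$.

Let $z^*=\sum\|z_l\|_{2p}$ and $R^*=\sum\|R_l\|_{2p}$. The same estimates give $\|z^*(t)\|_{L^{2p}_\omega}\lesssim t^{-\beta}$ and $\|R^*(t)\|_{L^{2p}_\omega}\lesssim t^\eta$. Since $(p-1)\beta\le1$,

$$\mathbb E\int_0^1(z^*+R^*)^{p-1}(t^{1/p}+R^*)\,dt<\infty.$$

Up to a constant, this integrand dominates both $t^{1/p}\|Z_k\|_{2p}^{p-1}$ and $\|F(Z_k)-F(z_{\le k})\|_2$. By dominated convergence and (19), almost surely $Z_k\to Z$ as approximate solutions with $r=2p$.

Now $\vec Z_k\in C([0,1];\mathcal H^1)$ and $\vec Z_k(0)=P_{2N_k}f^\omega+(0,S_kF(\phi))$. Consequently

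$$u_{2N_k}=U\big(Z_k,-S_kF(\phi)\big).$$

Given $\lambda\in\mathbb R$, use (18) to choose a subsequence along which $S_k\to\lambda$. By Proposition 4, the solutions $u_{2N_k}$ converge along it to $U_\lambda:=U(Z,-\lambda F(\phi))$. By (6),
$$\partial_t(U_\lambda-U_{\lambda'})(t)\to(\lambda'-\lambda)F(\phi)\quad\text{in }L^2\text{ as }t\to0.$$
So the $U_\lambda$ are pairwise distinct on every interval $(0,T)$.

*Proof of (i).* For $t>0$ we have $F(z)=F(\phi)\sum m_l+\sum(O_l+d_l)$. By (19) and (20), the last sum almost surely belongs to $L^1(0,1;H^{-1})$.

Let $t_k=N_k^{-3/2}$. By (17),

$$\mathbb E\Big|\int_{t_k}^\infty\sum_lm_l\,dt-S_k\Big|\lesssim\sum_{l\le k}N_lt_k+\sum_{l>k}e^{-N_lt_k}\lesssim N_k^{-1/2}.$$

So this difference tends to zero almost surely. Also $\int_1^\infty\sum|m_l|\,dt<\infty$ almost surely. Since $\langle F(\phi),\phi\rangle>0$ and $(S_k)$ is unbounded, condition (15) fails for $\varphi=\phi$.

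If $\gamma=1/p$, then $\beta=1/p$. The bound on $z^*$ gives $z\in L^q(0,1;L^{2p})$ for all $q<p$, almost surely. By Hölder's inequality, $u-z\in L^{p+\delta}_tL^{2p}_x$ then implies $F(u)-F(z)\in L^1L^2$. Such a solution would be admissible, so none exists. ∎

### 5.5 Proof of part (b)

Let $\beta=1/(p-1)$, $\hat f_0(\xi)=\langle\xi\rangle^{\beta-1}$ and $f_1=0$. Then $f$ is radial and belongs to $\mathcal X^{s,0}$ for all $s<-\beta$.

The Gaussian variable $z(t,x)$ has variance
$$\sigma(t,x)^2=\sum_n|\psi(D-n)V(t)f(x)|^2\lesssim t^{-2\beta}\qquad(0<t\le1).$$
Since $\int\psi=1$, there is $c_0>0$ such that, for $n\ne0$,
$$\psi(D-n)V(t)f(x)=c_0\langle n\rangle^{\beta-1}e^{in\cdot x}\big(1+O(|n|^{-1}+t|n|+|x|)\big).$$
Summing over $C\le|n|\le c/t$ gives $\sigma(t,x)\gtrsim t^{-\beta}$ for small $t$ and $|x|$.

Take $\varphi=\psi(D)f_0$, which is a nonzero real-analytic Schwartz function. We have $\psi(D)V(t)f=\varphi+O_{L^2}(t)$. Gaussian integration by parts in $g_{0,0}$ gives

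$$\mathbb E\big[g_{0,0}\langle F(z(t)),\varphi\rangle\big]=c_p\int\sigma^{p-1}\,\varphi\,\psi(D)V(t)f\,dx\ \ge\ \frac ct-C.$$

Thus $\Xi_t=\int_t^1\langle F(z),\varphi\rangle\,d\tau$ satisfies $\|\Xi_t\|_{L^2_\omega}\to\infty$ as $t\to0$.

Since $p$ is odd, $\Xi_t$ is an $L^2_\omega$ limit of Gaussian polynomials of degree at most $p$. For such variables the Carbery–Wright inequality [CW] gives
$$\mathbb P\big(|\Xi_t|<\delta\|\Xi_t\|_{L^2_\omega}\big)\lesssim_p\delta^{1/p}.$$
So $|\Xi_t|\to\infty$ in probability, and (15) fails almost surely. ∎

## 6. Proof of Theorem 3

Choose $\alpha$ slightly larger than $-s$, with $\alpha<2/(p-1)$. Put
$$\delta=2-(p-1)\alpha>0,\qquad\mu_j=-\alpha+j\delta.$$
We arrange that no $\mu_j$ equals $0$ or $1$. Let $\ell\ge0$ be the largest index with $\mu_\ell<1$. All $\mu_j$ exceed $-1$.

Let $E_\mu$ be the space with norm $\sup_{0<t\le1}t^{-\mu}\|v(t)\|_{L^2\cap L^\infty}$.

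**The linear solution.** Let $\epsilon>0$. Estimate (9) and the embedding $W^{\epsilon,q}\subset L^\infty$ for large $q$ give
$$\mathbb E\|\partial_tz(t)\|_{L^2\cap L^\infty}\lesssim t^{s-1-\epsilon}.$$
For $\alpha'>-s$ we have, in the norm of $L^2\cap L^\infty$,
$$t^{\alpha'}\|z(t)\|\le\|z(1)\|+\int_0^1\tau^{\alpha'}\|\partial_tz(\tau)\|\,d\tau.$$
So $z\in E_{-\alpha'}$ almost surely.

Take $\alpha'<\alpha$. The functions $P_Nz$ are bounded in $E_{-\alpha'}$, and they converge to $z$ in $L^2\cap L^\infty$ locally uniformly in $t>0$. Hence $P_Nz\to z$ in $E_{-\alpha}$ almost surely. The rest of the proof is deterministic.

**Finite-part Duhamel operators.** For $0<|\mu|<1$ define

$$\mathcal I_\mu G(t)=\int_0^1\Big[\mathbf 1_{\tau<t}W(t-\tau)-W(t)+\mathbf 1_{\mu<0}\,\tau W'(t)\Big]G(\tau)\,d\tau.$$

By (3) and (4), the operator in brackets has norm $O(\min(\tau,t))$ if $\mu>0$, and $O(\min(\tau^2/t,\tau))$ if $\mu<0$. Integrating these bounds against $\tau^{\mu-2}$ shows that $\mathcal I_\mu:E_{\mu-2}\to E_\mu$ is bounded.

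If $G$ is integrable in time, then

$$\mathcal I_\mu G=\mathcal IG-V(t)\,\mathcal C_\mu G,\qquad\mathcal C_\mu G=\Big(0,\int_0^1G\,d\tau\Big)-\mathbf 1_{\mu<0}\,(b,-Db),\quad b=\int_0^1\tau G\,d\tau. \tag{22}$$

Apply this to $G\mathbf 1_{\tau>\epsilon}$ and let $\epsilon\to0$. It follows that $L\mathcal I_\mu G=G$ on $(0,1)$ for all $G\in E_{\mu-2}$.

**Iteration.** Let $g$ be a pair with $V(t)g\in E_{-\alpha}$. Put $Z_{-1}=0$ and $Z_0=V(t)g$, and define

$$G_j=F(Z_{j-1})-F(Z_{j-2})\quad(1\le j\le\ell+1),\qquad Z_j=Z_{j-1}-\mathcal I_{\mu_j}G_j\quad(1\le j\le\ell).$$

We have $G_j=(Z_{j-1}-Z_{j-2})\int_0^1F'(\theta Z_{j-1}+(1-\theta)Z_{j-2})\,d\theta$ and $\mu_{j-1}-(p-1)\alpha=\mu_j-2$. Induction gives

$$G_j\in E_{\mu_j-2},\qquad Z_j-Z_{j-1}\in E_{\mu_j}\subset E_{-\alpha}.$$

The same formula shows that these elements depend continuously on $Z_0\in E_{-\alpha}$.

By telescoping, $LZ_\ell=-F(Z_{\ell-1})$. Hence $e(Z_\ell)=G_{\ell+1}\in E_{\mu_{\ell+1}-2}$, and this space embeds in $L^1(0,1;L^2)$ because $\mu_{\ell+1}>1$. Also $\int_0^1t^{1-(p-1)\alpha}dt<\infty$.

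So $Z_\ell=Z_\ell[g]$ is an approximate solution with $r=\infty$. Almost surely, $Z_\ell[P_Nf^\omega]\to Z_\ell[f^\omega]$ as approximate solutions.

**The counterterm.** Let $g$ be band-limited. By (22) and induction, each $G_j$ is bounded in time with values in $H^1\cap L^\infty$. Likewise each $Z_j$ is bounded, with $\vec Z_j\in C([0,1];\mathcal H^1)$. Define

$$\mathcal C(g)=\sum_{j=1}^\ell\mathcal C_{\mu_j}G_j\in\mathcal H^1.$$

Then $\vec Z_\ell(0)=g+\mathcal C(g)$, so $U(Z_\ell[g],0)$ is the finite-energy solution with these data. For $g=P_Nf^\omega$, Proposition 4 shows that these solutions converge to $u=U(Z_\ell[f^\omega],0)$. This limit does not involve $\chi$.

By (6), $\|u-Z_\ell\|_2=O(t)$. Also $Z_\ell-z\in E_{\mu_1}$, where $\mu_1=2-p\alpha$. Thus $\|u-z\|_2=O(t^\mu)$ with $\mu=\min(1,\mu_1)$. Since $2+ps>s$, we have $\mu>s$ for $\alpha$ close to $-s$.

For such $\alpha$ the remaining assertions follow.

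* If $s>-2/p$, then $\mu_1>0$. Only the velocity is changed, and $u(t)-z(t)\to0$ in $L^2$.
* If $-3/(2p-1)<s\le-1/p$, then $0<\mu_1<1<\mu_2$, so $\ell=1$.
* If $s>-1/p$, then $\mu_1>1$, so $\ell=0$. ∎
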